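\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\def\kk{\Bbbk}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cC{{\mathcal C}}
\def\RG{{\mathbf R}\Gamma}
\def\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
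\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\numberwithin{equation}{section}

\begin{document}

\title[Stanley--Reisner bounds for singularities]{Stanley--Reisner bounds for Du Bois and $F$-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Stanley--Reisner rings have the largest Betti numbers among all Du Bois, $F$-pure, or perfectoid pure local rings of a given embedding dimension. In particular, the ideal of a log canonical singularity in $n$-space needs at most $\binom{n}{\lfloor n/2\rfloor}$ generators. We also find the largest possible colength of a parameter ideal of given multiplicity in an excellent equidimensional ring of this kind. Neither a grading nor a Cohen--Macaulay hypothesis is required.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}

The minimal generators of a squarefree monomial ideal in $n$ variables form an antichain of subsets of $\{1,\dots,n\}$. By Sperner's theorem \cite{Sperner}, there are at most $\binom{n}{\lfloor n/2\rfloor}$ of them. For radical ideals in general there is no bound in terms of $n$, even if the quotient is normal and Cohen--Macaulay (see Example~\ref{ex:determinantal}).

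Stanley--Reisner rings belong to much larger classes of singularities. They are \emph{$F$-pure} in prime characteristic and \emph{Du Bois} in characteristic zero. The latter class contains all log canonical singularities and all unions of log canonical centers \cite{KK}. One numerical bound is known to pass from simplicial complexes to these classes: in dimension $d$ and embedding dimension $n$, the multiplicity is at most $\binom nd$. This is due to Helmke \cite{Helmke} for log canonical centers, to Huneke and Watanabe \cite{HW} for $F$-pure rings, and to Park \cite{Park} for Du Bois singularities, following Shibata \cite{Shibata} in the normal Cohen--Macaulay case.

In this article we show that simplicial complexes control the whole free resolution. Let $S$ be a regular local ring of dimension $n$, and let $R=S/I$ be Du Bois, $F$-pure, or perfectoid pure. Theorem~\ref{thm:betti} produces a simplicial complex $\Delta$ on $\{1,\dots,n\}$ whose face ring has the dimension and depth of $R$ and satisfies $\beta_j(R)\le\beta_j(\kk[\Delta])$ for all $j$. It also gives the sharp bounds
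\[
\beta_j(R)\ \le\ \max_{\depth R\,\le\, r\,\le\,\dim R}\ \binom{n}{r+j}\binom{r+j-1}{r}\qquad (j\ge1).
\]
The case $j=1$ is Sperner's bound for the number of generators of $I$. For $n\ge4$, the same bound holds globally for Du Bois or $F$-pure subvarieties of affine $n$-space, whatever their degree (Corollary~\ref{cor:affine}).

Our second topic is the colength of a parameter ideal $Q$, which exceeds the multiplicity $e(Q)$ exactly when $R$ is not Cohen--Macaulay. Berkesch and Matusevich \cite{BM} study this excess for face rings, where it accounts for the rank jumps of monomial systems of differential equations. For any formally equidimensional local ring, the ratio $\ell(R/Q)/e(Q)$ is bounded by a constant that depends on the ring; this is the St\"uckrad--Vogel conjecture, proved in \cite{KMQSY}. For excellent equidimensional rings of dimension $d$ in our classes, Theorem~\ref{thm:colength} states that
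\[
\ell(R/Q)\ \le\ 1+\bigl(e(Q)-1\bigr)\binom{d}{\lfloor d/2\rfloor},
\]
and gives corresponding bounds for all Koszul homology. These are attained for every dimension and multiplicity. As consequences, we bound the higher Tor modules in Serre's intersection formula, and the number of equations of log canonical centers in a singular variety.

The closest earlier result is the Brian\c{c}on--Skoda containment $\overline{Q^{d+1}}\subseteq Q$. It was proved for $F$-pure rings in \cite{HW}, and for all the rings above by Ma, McDonald, R.G., and Schwede \cite{MMRS}. It leads to a colength bound with a much larger constant, and it reduces the Cohen--Macaulay case of our Betti bound to a classical Artinian problem. For standard graded $F$-pure rings, the regularity bound of \cite{DN} also restricts the Betti numbers. The difficulty in the general local case is that the hypotheses on $R$ pass neither to its tangent cone nor to hyperplane sections through the closed point.

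In Section~\ref{sec:blowups} we adapt the method of \cite{MMRS} to control the torsion in each of these sections. Section~\ref{sec:betti} combines this with a count of monomials to bound Betti numbers. Section~\ref{sec:colength} applies the same count to parameter ideals, by embedding a graded ring built from Rees valuations in a free module.

\section{Blowups, Koszul complexes, and general elements}
\label{sec:blowups}

We begin by isolating the one property of our singularities that the proofs use.

\begin{convention}
Throughout, $(R,\mm,\kk)$ is a reduced Noetherian local ring of dimension $d\ge1$, and $U=\Spec R\smallsetminus\{\mm\}$. We write $\ell$ for length, $\mu$ for the minimal number of generators, and $H_j(x;-)$ for Koszul homology. Given $x_1,x_2,\ldots\in\mm$, set
\[
R_i=R/(x_1,\dots,x_i),\qquad T_i=R_i/H^0_\mm(R_i)\ \subseteq\ \Gamma(U,\widetilde{R_i}).
\]
In particular, $R_0=T_0=R$.
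\end{convention}

\begin{definition}
A \emph{modification} of $R$ is the blowup $Y\to\Spec R$ of an $\mm$-primary ideal. It is \emph{split} if there is a morphism
\[
\varphi\colon \RG(Y,\mm\cO_Y)\longrightarrow R
\]
in the derived category of $R$ whose composition with $\mm\to\RG(Y,\mm\cO_Y)$ is the inclusion $\mm\subseteq R$. We call $R$ \emph{blowup-split} if all its modifications are split.
\end{definition}

\begin{proposition}
The ring $R$ is blowup-split in each of the following cases.
\begin{enumerate}
\item $R$ is essentially of finite type over a field of characteristic zero and is Du Bois.
\item $R$ is $F$-pure.
\item $R$ has positive residue characteristic and is perfectoid pure, or more generally lim-perfectoid pure, in the sense of \cite{perfectoid}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be a modification with reduced closed fiber $E$, and define $D$ by the triangle
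\[
D\longrightarrow\RG(Y,\cO_Y)\oplus\kk\longrightarrow\RG(E,\cO_E)\xrightarrow{+1}.
\]
By \cite[Definition~3.15 and Proposition~3.16]{MMRS}, the natural map $R\to D$ has a left inverse in each case. As $\mm\cO_Y$ lies in the ideal sheaf of $E$, the map $\mm\to R\to D$ factors through $\RG(Y,\mm\cO_Y)$.
\end{proof}

\begin{example}
\label{ex:skeleton}
For $0\le r<n$, let $I_{n,r}\subseteq\kk[y_1,\dots,y_n]$ be generated by all squarefree monomials of degree $r+1$. The quotient is the face ring of a skeleton of the simplex. It is Cohen--Macaulay of dimension $r$, and for $j\ge1$ its $j$-th Betti number is
\[
b_j(n,r):=\binom{n}{r+j}\binom{r+j-1}{r}.
\]
We put $b_j(n)=\max_{0\le r<n}b_j(n,r)$, so that $b_1(n)=\binom n{\lfloor n/2\rfloor}$.
\end{example}

\begin{example}
\label{ex:glue}
For a radical ideal $I\subseteq\mm$, the ring
\[
R^{[s]}=\{(a_0,\dots,a_s)\in R^{s+1}\mid a_0\equiv\dots\equiv a_s \bmod I\}
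\]
is reduced and local, and it is equidimensional if $R$ is. As an $R$-module it is $R\oplus I^{\oplus s}$. If $R$ and $R/I$ are Du Bois, then so is $R^{[s]}=R^{[s-1]}\times_{R/I}R$, by the Mayer--Vietoris triangle for the Du Bois complex. In prime characteristic, a Frobenius splitting of $R$ that preserves $I$ induces one of $R^{[s]}$.
\end{example}

\begin{remark}
\label{rem:infinite}
We need only two modifications: the blowup of $\mm$ and, for $R$ excellent and $Q$ an $\mm$-primary ideal, $\Proj\bigoplus_s\overline{Q^s}$. The latter is the blowup of $\overline{Q^s}$ for $s$ sufficiently divisible. Both commute with the flat extension $R\to R[z]_{\mm R[z]}$ and remain split after it. This extension preserves dimension, depth, lengths, multiplicities, and Betti numbers. \emph{We may therefore assume in all proofs that $\kk$ is infinite.}
\end{remark}

\begin{notation}
Let $Q$ be an $\mm$-primary ideal and $Y$ a modification on which $\cL=Q\cO_Y$ is invertible. View $x_1,\dots,x_s\in Q$ as sections of $\cL$. For a coherent sheaf $\cF$ on $Y$, let $\cF_i$ be its restriction to the zero scheme of the sections $x_1,\dots,x_i$. The sequence is \emph{$\cF$-regular} if
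\[
x_{i+1}\colon\cF_i\otimes\cL^{-1}\longrightarrow\cF_i
\]
is injective for $0\le i<s$; we allow $\cF_i=0$. This holds when each $x_{i+1}$ is chosen with general image in $Q/\mm Q$, for $\cF$ supported on the closed fiber.
\end{notation}

\begin{lemma}
\label{lem:regular}
Suppose that $\cF$ has no associated point in the closed fiber and that $x_1,\dots,x_s$ is $\cF/Q\cF$-regular. Then the sequence is $\cF$-regular, and no $\cF_i$ with $i\le s$ has an associated point in the closed fiber.
\end{lemma}

\begin{proof}
At a point of the closed fiber where the sections $x_1,\dots,x_i$ vanish, let $\xi$ generate $\cL$. Then $\xi,x_1/\xi,\dots,x_i/\xi$ is a regular sequence on the stalk of $\cF$, and it remains regular when $\xi$ is moved to the end. This proves both claims along the closed fiber. Since $Y$ is proper over $R$, the support of a nonzero coherent sheaf meets that fiber. Hence the kernels in question vanish everywhere.
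\end{proof}

The Koszul complex on a blowup is a standard tool for Brian\c{c}on--Skoda theorems \cite{LT}, and it was applied to syzygies of multiplier ideals in \cite{LL}. The idea of using a splitting in place of a vanishing theorem comes from \cite{MMRS}. There the complex is exact; we let it resolve a sheaf on a partial intersection.

\begin{theorem}
\label{thm:key}
Let $Y$ be a split modification on which $\cL=Q\cO_Y$ is invertible. Let $x_1,\dots,x_i\in Q$ be $\cO_Y/\cL$-regular, where $i\ge0$, and put $\cC=(\cL^{i+1})_i$. Then
\begin{enumerate}
\item $Q^{i+1}R_i\cap H^0_\mm(R_i)=0$;
\item the injection $\Gamma(Y,\cC)\to\Gamma(U,\widetilde{R_i})$ has image in $T_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the Koszul complex of $x_1,\dots,x_i$ over $R$. The sheaves $K_j\otimes Q^{i+1-j}\cO_Y$, for $0\le j\le i$, form a subcomplex $\cK$ of $K\otimes\mm\cO_Y$. By Lemma~\ref{lem:regular}, $\cK$ is a resolution of $\cC$, and the restriction map in (2) is injective. Define
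\[
\psi\colon\Gamma(Y,\cC)=H^0\RG(Y,\cK)\longrightarrow H^0\bigl(K\otimes\RG(Y,\mm\cO_Y)\bigr)\xrightarrow{\ K\otimes\varphi\ }H^0(K)=R_i.
\]
For $f\in Q^{i+1}$, let $[f]$ be the induced section of $\cC$. It is represented by $f$ in the degree zero term of $\cK$. The defining property of $\varphi$ thus shows that $\psi([f])$ is the class of $f$ in $R_i$.

If this class lies in $H^0_\mm(R_i)$, then $[f]$ vanishes over $U$. Hence $[f]=0$, and the class is zero. This proves (1).

The map $f\mapsto[f]$ has cokernel of finite length, because $Y\to\Spec R$ is proper and is an isomorphism over $U$. On its image, restriction to $U$ agrees with the composition of $\psi$ and $R_i\to\Gamma(U,\widetilde{R_i})$. Since $\Gamma(U,\widetilde{R_i})$ has no $\mm$-torsion, the two maps agree on all of $\Gamma(Y,\cC)$. This proves (2).
\end{proof}

\section{Simplicial complexes and Betti numbers of local rings}
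\label{sec:betti}

To use Theorem~\ref{thm:key}, we compare the Hilbert functions of successive hyperplane sections. The next lemma is a linear form of the theorems of Macaulay and Green; see \cite{Green}, and \cite{Greco} for modules. We include a direct proof.

\begin{lemma}
\label{lem:density}
Let $P$ be a polynomial ring in $m\ge1$ variables over an infinite field, and let $G$ be a graded submodule of $P^e$.
\begin{enumerate}
\item The ratio $\dim G_t/\dim P_t$ is nondecreasing for $t\ge0$.
\item Let $m\ge2$ and fix $t\ge0$. For a general linear form $x$, the image $\overline G$ of $G$ in $(P/xP)^e$ satisfies
\[
\dim\overline G_t/\dim(P/xP)_t\ \ge\ \dim G_t/\dim P_t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to an initial submodule, so that $G$ is spanned by monomials. Give weight $u_l+1$ to the passage from a monomial with exponent vector $u$ to its product with the $l$-th variable. Each monomial of $G_t$ sends out total weight $t+m$, and each monomial of $G_{t+1}$ receives at most $t+1$. Now use $\dim P_{t+1}/\dim P_t=(t+m)/(t+1)$.

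For (2), choose $t+m-1$ linear forms in linearly general position from the open set where $\dim\overline G_t$ is maximal. Any $m-1$ of them define a point of $\PP^{m-1}$. The product of the other $t$ forms is nonzero at that point and vanishes at all other such points. There are $\binom{t+m-1}{m-1}=\dim P_t$ points, so evaluating the $e$ coordinates at them gives a basis of the dual of $P_t^e$. Select $\dim G_t$ of these functionals that are independent on $G_t$. Each is supported on $m-1$ of the hyperplanes, so some hyperplane supports at least a fraction $(m-1)/(t+m-1)$ of them. This fraction equals $\dim(P/xP)_t/\dim P_t$.
\end{proof}

\begin{notation}
Given $n\ge1$, let $p_i(t)$ be the number of monomials of degree $t$ in $n-i$ variables, for $0\le i\le n$. Thus $p_n(t)=0$ for $t>0$, and
\begin{equation}
\label{eq:psum}
\sum_{t=0}^r p_{i+1}(t)=p_i(r)=\binom{n-i-1+r}{r}\qquad(i<n).
\end{equation}
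\end{notation}

The following count is the source of the constants in both main theorems.

\begin{lemma}
\label{lem:count}
Let $c\ge0$ and $0\le\tau<n$. Let $\rho_i(t)\in[0,c]$, for $\tau\le i<n$ and $0\le t\le n$, be nonincreasing in both $i$ and $t$, and put $\rho_n(t)=c$. Suppose that
\begin{equation}
\label{eq:hyp}
\alpha_i\le\sum_{t=0}^{i+1}\bigl(\rho_{i+1}(t)-\rho_i(i+1)\bigr)\,p_{i+1}(t)\qquad(\tau\le i<n).
\end{equation}
Set $q_i=c$ for $i<\tau$, $q_i=\rho_i(i+1)$ for $\tau\le i<n$, and $\lambda_r=q_{r-1}-q_r$. Then $\lambda_r\ge0$, $\sum_r\lambda_r\le c$, and
\begin{equation}
\label{eq:alpha}
\alpha_i\le\sum_{r=\tau}^i\lambda_r\,p_i(r).
\end{equation}
Consequently, for $j\ge1$,
\[
\sum_{i=\tau}^{n-1}\binom{n-i-1}{j-1}\alpha_i\ \le\ \sum_{r=\tau}^{n-1}\lambda_r\,b_j(n,r)\ \le\ c\,b_j(n).
\]
\end{lemma}

\begin{proof}
The $q_i$ are nonincreasing and lie in $[0,c]$, which gives the claims on the $\lambda_r$. If $t\le i+1$ and $p_{i+1}(t)\ne0$, then
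\begin{equation}
\label{eq:rhoq}
\rho_{i+1}(t)\le q_{t-1}.
\end{equation}
This is clear for $t\le\tau$. For $t>\tau$ we have $i+1<n$, and it follows from monotonicity in $i$. As $q_{t-1}-q_i=\sum_{r=t}^i\lambda_r$, we obtain (\ref{eq:alpha}) from (\ref{eq:psum}). Finally, with $z=n-i-1$,
\[
\sum_{z=0}^{n-r-1}\binom z{j-1}\binom{z+r}r=\binom{r+j-1}r\sum_{z=0}^{n-r-1}\binom{z+r}{r+j-1}=b_j(n,r).\qedhere
\]
\end{proof}

\begin{convention}
In the rest of this section, $(S,\nn)$ is a regular local ring of dimension $n$ and $R=S/I$ with $I\ne0$. We write $\tau=\depth R$ and $\beta_j(R)=\dim_\kk\Tor_j^S(R,\kk)$. The Betti numbers of the face ring of a complex on $\{1,\dots,n\}$ are taken over $\kk[y_1,\dots,y_n]$.
\end{convention}

\begin{theorem}
\label{thm:betti}
Suppose that $R$ is blowup-split; for instance, $R$ is Du Bois, $F$-pure, or perfectoid pure.
\begin{enumerate}
\item There is a simplicial complex $\Delta$ on $\{1,\dots,n\}$ such that $\kk[\Delta]$ has dimension $d$ and depth $\tau$, and $\beta_j(R)\le\beta_j(\kk[\Delta])$ for all $j$.
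\item There are $\lambda_\tau,\dots,\lambda_d\ge0$ with sum $1$ such that
\[
\beta_j(R)\le\sum_{r=\tau}^d\lambda_r\binom n{r+j}\binom{r+j-1}r\qquad\text{for all }j\ge1.
\]
\item We have $\mu(I)\le\binom n{\lfloor n/2\rfloor}$. Equality holds if and only if $R$ is Cohen--Macaulay of multiplicity $\binom nd$ and $d+1\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be the blowup of $\mm$. We choose a regular system of parameters $x_1,\dots,x_n$ of $S$ one element at a time. Given $x_1,\dots,x_i$, let $h_i$ be the Hilbert function of $\gr_\mm R_i$, which is a quotient of a polynomial ring in $n-i$ variables. Take $x_{i+1}$ with general image in $\nn/\nn^2$, so that:
\begin{itemize}
\item $x_1,\dots,x_{i+1}$ is $\cO_Y/\mm\cO_Y$-regular;
\item $x_{i+1}$ avoids the associated primes of $R_i$ other than $\mm$;
\item its initial form is general enough for Lemma~\ref{lem:density}(2) and for Green's restriction theorem, applied to the defining ideal of $\gr_\mm R_i$ in degrees at most $n$.
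\end{itemize}
Then $A_i=(0:_{R_i}x_{i+1})$ has finite length $\alpha_i$, and $\alpha_i=0$ for $i<\tau$. Also $\dim R_i=d-i$ for $i\le d$, and $x_1,\dots,x_d$ generate a reduction of $\mm$.

We first bound the Betti numbers by the $\alpha_i$, as in \cite{CHH}. The Koszul complex of $x_{i+1}$ on $R_i$ has homology $R_{i+1}$ in degree $0$ and $A_i$ in degree $1$. Tensoring with the Koszul complex of $x_{i+2},\dots,x_n$ gives
\[
\ell H_j(x_{i+1},\dots,x_n;R_i)\le\ell H_j(x_{i+2},\dots,x_n;R_{i+1})+\binom{n-i-1}{j-1}\alpha_i.
\]
Therefore
\begin{equation}
\label{eq:chh}
\beta_j(R)\le\sum_{i=\tau}^{n-1}\binom{n-i-1}{j-1}\alpha_i\qquad(j\ge1).
\end{equation}
By Theorem~\ref{thm:key}(1) with $Q=\mm$, the module $A_i$ injects into the kernel of
\[
x_{i+1}\colon R_i/\mm^{i+1}R_i\longrightarrow R_i/\mm^{i+2}R_i.
\]
The cokernel is $R_{i+1}/\mm^{i+2}R_{i+1}$, so comparing lengths yields
\begin{equation}
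\label{eq:main}
\alpha_i\le\sum_{t=0}^{i+1}h_{i+1}(t)-h_i(i+1).
\end{equation}
The same theorem gives $h_d(d+1)=0$, since $R_d$ is Artinian.

\emph{Proof of (2).} Put $\rho_i(t)=h_i(t)/p_i(t)$ for $i<n$ and $t\le n$. The ring $\gr_\mm R_{i+1}$ is a quotient of $\gr_\mm R_i$ modulo the initial form of $x_{i+1}$. Hence $\rho_i(t)$ is nonincreasing in $i$ and $t$, by Lemma~\ref{lem:density}. By (\ref{eq:psum}), inequality (\ref{eq:main}) is (\ref{eq:hyp}) with $c=1$. Since $q_d=0$, Lemma~\ref{lem:count} and (\ref{eq:chh}) prove (2).

\emph{Proof of (3).} The inequality is the case $j=1$ of (2). Suppose that equality holds. As $n\ge2$, the ideal $I$ is not principal, so $\tau\le n-2$. Equality must hold in (\ref{eq:rhoq}) for $i=n-2$, so
\[
q_{t-1}=\rho_{n-1}(t)\in\{0,1\}\qquad(0\le t\le n-1).
\]
Also $q_{n-1}=0$. Thus $\lambda_r=1$ for a single $r$, and $\binom n{r+1}=\binom n{\lfloor n/2\rfloor}$. By (\ref{eq:alpha}), $\alpha_i=0$ for $i<r$, so $\tau\ge r$. Since $q_r=0$, the ring $R_r$ is Artinian, so $d\le r$. Hence $\tau=d=r$. For $t\le d$ we have $\rho_d(t)\ge\rho_{n-1}(t)=1$, so $e(R)=\ell(R_d)=\binom nd$.

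Conversely, suppose that $R$ is Cohen--Macaulay of multiplicity $\binom nd$. Then $\mm^{d+1}R_d=0$ forces $R_d=S/((x_1,\dots,x_d)+\nn^{d+1})$, and $\mu(I)=\binom n{d+1}$.

\emph{Proof of (1).} The construction is modeled on Kalai's symmetric shifting \cite{Kalai}. Let $P_i=\kk[y_1,\dots,y_{n-i}]$, and let $L_i\subseteq P_i$ be the lexicographic ideal such that $P_i/L_i$ has Hilbert function $h_i$. It exists by Macaulay's theorem. Green's theorem (\cite{Green}, \cite[Theorem~4.2.12]{BH}) says that the Hilbert function of a general hyperplane section of $\gr_\mm R_i$ is at most that of $P_i/(L_i,y_{n-i})$. Since $L_i\cap P_{i+1}$ and $L_{i+1}$ are both lexicographic,
\begin{equation}
\label{eq:lex}
L_i\cap P_{i+1}\subseteq L_{i+1}\quad\text{in degrees at most }n.
\end{equation}
Let $J\subseteq P_0$ be generated by the graded pieces $(L_i)_{i+1}$ for $\tau\le i<n$, and put $J_i=J\cap P_i$. The ideal $J$ is strongly stable. We have $(L_i)_{i+1}\subseteq J_i$ for $\tau\le i<n$, and (\ref{eq:lex}) shows that $J_{i+1}\subseteq L_{i+1}$ in degrees at most $i+1$.

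Let $a_i$ be the number of minimal generators of $J$ whose last variable is $y_{n-i}$. If $w\in P_i$ is a monomial with $w\notin J$ and $wy_{n-i}\in J$, then stability makes $wy_{n-i}$ such a generator. So $a_i$ is at least the dimension of the kernel of $y_{n-i}\colon(P_i/J_i)_{\le i}\to(P_i/J_i)_{\le i+1}$. For $i\ge\tau$, this gives
\begin{align*}
a_i&\ge\sum_{t=0}^{i+1}\dim(P_{i+1}/J_{i+1})_t-\dim(P_i/J_i)_{i+1}\\
&\ge\sum_{t=0}^{i+1}h_{i+1}(t)-h_i(i+1)\ \ge\ \alpha_i.
\end{align*}
The Eliahou--Kervaire formula \cite{EK} reads $\beta_j(P_0/J)=\sum_i\binom{n-i-1}{j-1}a_i$ for $j\ge1$. By (\ref{eq:chh}), $\beta_j(R)\le\beta_j(P_0/J)$ for all $j$.

In particular, $\depth P_0/J\le\tau$. Equality holds because the generators of $J$ avoid the last $\tau$ variables. For $i\le d$, the radical of $L_i$ is $(y_1,\dots,y_{n-d})$, and for $i>d$ the ideal $L_i$ involves only these variables. Moreover, $(L_d)_{d+1}=(P_d)_{d+1}$. Hence $\sqrt J=(y_1,\dots,y_{n-d})$ and $\dim P_0/J=d$.

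Finally, every minimal generator $y_{l_1}\cdots y_{l_s}$ of $J$, with $l_1\le\dots\le l_s$, satisfies $l_s+s-1\le n$. Replacing it by $y_{l_1}y_{l_2+1}\cdots y_{l_s+s-1}$ therefore gives a squarefree ideal $I_\Delta$ in $P_0$. For strongly stable ideals, this operation preserves all graded Betti numbers (\cite{AHH}, \cite[Section~11.2]{HH}), and hence dimension and depth.
\end{proof}

By Example~\ref{ex:skeleton}, the resulting bound $\beta_j(R)\le\max_{\tau\le r\le d}b_j(n,r)$ is best possible among rings of depth at least $\tau$ and dimension at most $d$.

\begin{example}
\label{ex:determinantal}
Let $I\subseteq{\mathbb C}[y_1,\dots,y_4]$ be generated by the maximal minors of a general $t\times(t+1)$ matrix of linear forms. It defines the cone over a smooth curve, and this cone is a normal Cohen--Macaulay surface. Since $\mu(I)=t+1$, these properties cannot replace the hypothesis of Theorem~\ref{thm:betti}.
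\end{example}

\begin{corollary}
\label{cor:affine}
For $n\ge4$, the ideal of a Du Bois or $F$-pure closed subscheme of affine $n$-space over a field is generated by $\binom n{\lfloor n/2\rfloor}$ polynomials.
\end{corollary}

\begin{proof}
Let $I$ be the ideal. By Forster's theorem \cite{Forster}, it is generated by $\max_{\mathfrak p}(\mu(I_{\mathfrak p})+n-\operatorname{ht}\mathfrak p)$ elements. A prime not containing $I$ contributes at most $n+1$. A prime of height $h\ge1$ containing $I$ contributes at most $b_1(h)+n-h$. This follows from Theorem~\ref{thm:betti} unless the prime is minimal over $I$, in which case $\mu(I_{\mathfrak p})=h\le b_1(h)$. Now $b_1(h)-h$ is nondecreasing for $h\ge1$, and $b_1(n)\ge n+1$.
\end{proof}

\section{A combinatorial bound for colength}
\label{sec:colength}

We now turn to arbitrary systems of parameters. The bounds in this section do not involve the embedding dimension.

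\begin{theorem}
\label{thm:colength}
Let $R$ be excellent, equidimensional, and blowup-split. Let $x=x_1,\dots,x_d$ be a system of parameters, $Q=(x)$, and $e=e(Q)$. Then
\[
\ell(R/Q)\le1+(e-1)\binom d{\lfloor d/2\rfloor}
\]
and
\[
\ell H_j(x;R)\le(e-1)\,b_{j+1}(d)\qquad(j\ge1).
\]
\end{theorem}

The first inequality then holds for every $\mm$-primary ideal $\fa$ in place of $Q$. Indeed, we may enlarge $\kk$ as in Remark~\ref{rem:infinite} and pass to a minimal reduction of $\fa$, which changes neither the multiplicity nor $\Proj\bigoplus_s\overline{\fa^s}$. We give examples and applications before the proof.

\begin{example}[Examples~\ref{ex:skeleton} and~\ref{ex:glue}, continued]
Let $A$ be the localization of $\kk[y_1,\dots,y_d]$ at the origin, with $\kk$ perfect. Glue $e$ copies of $A$ along $I_{d,r}$ to form $R=A^{[e-1]}\cong A\oplus(I_{d,r}A)^{\oplus(e-1)}$. This ring is equidimensional, and it is Du Bois or $F$-pure according to the characteristic. The parameters $y_1,\dots,y_d$ have multiplicity $e$, and
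\[
\ell H_j(y;R)=\delta_{j0}+(e-1)\,b_{j+1}(d,r).
\]
So each bound in Theorem~\ref{thm:colength} is attained, for all $d$ and $e$.
\end{example}

\begin{example}
Let $I$ be an unmixed monomial ideal of dimension $d$, and let $E-\beta$ be Euler operators as in \cite{BM}. By \cite[Lemma~2.12 and Proposition~4.1]{BM}, the holonomic rank of $I+\langle E-\beta\rangle$ is a sum of colengths of parameter ideals in the face rings of the exponent complexes. These complexes are pure, and the multiplicities add up to $\deg(I)$. Hence the rank is at most $\binom d{\lfloor d/2\rfloor}\deg(I)$ for every $\beta$.
\end{example}

\begin{corollary}
Let $X$ and $Z$ be equidimensional Du Bois subvarieties of complementary dimension in a smooth complex variety $M$ of dimension $n\ge1$. Let $p$ be an isolated point of $X\cap Z$, with intersection multiplicity $\chi$. Then
\[
\ell\Tor_j^{\cO_{M,p}}(\cO_{X,p},\cO_{Z,p})\le\delta_{j0}+(\chi-1)\,b_{j+1}(n)\qquad(j\ge0).
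\]
\end{corollary}

\begin{proof}
The product $X\times Z$ is Du Bois \cite{Doherty}. The local equations of the diagonal form a system of parameters at $(p,p)$, with multiplicity $\chi$ and with these Tor modules as Koszul homology.
\end{proof}

\begin{corollary}
Let $X$ be an equidimensional complex Du Bois variety of dimension $d\ge1$, and let $Z\subseteq X$ be a closed Du Bois subvariety. At each closed point $p\in Z$, the ideal of $Z$ in $X$ is generated by $\binom d{\lfloor d/2\rfloor}\operatorname{mult}_pX$ elements. This applies to any union $Z$ of log canonical centers of a log canonical pair on $X$.
\end{corollary}

\begin{proof}
Let $I\subseteq R=\cO_{X,p}$ be the ideal, and let $Q$ be a minimal reduction of $\mm$. In the ring $R^{[s]}$ of Example~\ref{ex:glue}, $Q$ has multiplicity at most $(s+1)e(R)$ and colength at least $s\,\mu(I)$. Apply Theorem~\ref{thm:colength}, divide by $s$, and let $s\to\infty$. In the last assertion, $X$ and $Z$ are Du Bois by \cite{KK}.
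\end{proof}

\subsection{The filtration by Rees valuations}

To apply Lemma~\ref{lem:density}, we need a graded submodule of a free module generated in degree zero. The next lemma supplies one. It is an analogue of Lazarsfeld's positivity theorem for branched covers of projective space \cite{Lazarsfeld}.

\begin{lemma}
\label{lem:embed}
Let $G$ be a reduced ring graded by $\frac1N\ZZ_{\ge0}$ that contains the standard graded ring $P=\kk[X_1,\dots,X_d]$. Suppose that $G$ is finite and torsion-free of rank $e$ over $P$. Then there is an injective $P$-linear map $G\to P^e$ that carries $G_t$ into $P^e_{\lfloor t\rfloor}$ for every $t$.
\end{lemma}

\begin{proof}
We claim that the homogeneous $P$-linear maps $G\to P$ of degree at most zero have no common kernel. Granting this, they span the dual of $G$ over the fraction field of $P$, so we may choose $e$ independent ones. A map of degree $-\delta\le0$ vanishes on $G_t$ unless $t-\delta\in\ZZ$. Its product with $X_1^{\lfloor\delta\rfloor}$ therefore carries each $G_t$ into $P_{\lfloor t\rfloor}$, and the lemma follows.

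To prove the claim, suppose first that $\kk$ has characteristic $p>0$. Choose homogeneous $P$-linear maps $\theta_1,\dots,\theta_e\colon G\to P$ with no common kernel, all of degree at most $C$. Let $q>NC$ be a power of $p$. The ring $P$ is free over its subring of $q$-th powers, with a basis $\{w\}$ of homogeneous elements. The equation
\[
\theta_l(g^q)=\sum_w\theta_{l,w}(g)^q\,w
\]
defines $P$-linear maps $\theta_{l,w}\colon G\to P$, homogeneous of degree $(\deg\theta_l-\deg w)/q<1/N$. A nonzero homogeneous map has degree in $\frac1N\ZZ$, so the nonzero $\theta_{l,w}$ have degree at most zero. If they all kill $g$, then $g^q=0$, so $g=0$.

In characteristic zero, choose a graded model $G_\Lambda$ of $G$ over a finitely generated subring $\Lambda\subseteq\kk$, finite over $P_\Lambda=\Lambda[X_1,\dots,X_d]$ and contained in a finite free $P_\Lambda$-module. The part of $\Hom_{P_\Lambda}(G_\Lambda,P_\Lambda)$ in degrees at most zero is a finite $\Lambda$-module. Let $K$ be the common kernel of its elements. By generic freeness, after inverting a nonzero element of $\Lambda$, the module $K$ is free over $\Lambda$, the formation of this Hom module and of $K$ commutes with passage to fibers, and the fibers of $G_\Lambda$ are torsion-free. As $G$ is geometrically reduced, we may also arrange that the fibers are reduced. The previous paragraph shows that the closed fibers of $K$ vanish. Hence $K=0$, and the claim follows by extending scalars to $\kk$.
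\end{proof}

\begin{notation}
Let $R$, $Q$, and $e$ be as in Theorem~\ref{thm:colength}, and let $B$ be the blowup of $Q$. Parameters are analytically independent, so the closed fiber of $B$ is $\PP=\Proj P$, where $P=\bigoplus_sQ^s/\mm Q^s$ is a polynomial ring in $d$ variables.

The normalization $\overline B\to B$ is finite. The prime divisors of $\overline B$ over $\mm$ define the \emph{Rees valuations} $v$, which we scale so that $v(Q)=1$. Fix $\eps=1/N$ such that all their finite values lie in $\eps\ZZ$. For $t\in\eps\ZZ$, define a sheaf $\cF^t$ on $B$ as follows: on an affine open set $V=\Spec A$ with $QA=\xi A$,
\[
\cF^t(V)=\{f\in A[1/\xi]\mid v(f)\ge t\text{ for all $v$ whose center meets }V\}.
\]
This is the intersection of $A[1/\xi]$ with a divisorial fractional ideal of the normalization of $A$, so $\cF^t$ is coherent. We have
\[
\cF^t|_U=\cO_U,\qquad\cF^{t+1}=Q\cF^t,\qquad\cF^s\cF^t\subseteq\cF^{s+t},\qquad\mm\cF^t\subseteq\cF^{t+\eps}.
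\]
The ring $\cF^0(V)$ is the integral closure of $A$ in $A[1/\xi]$. Thus $\cF^0$ is the direct image of $\cO_Y$ under the finite map $Y=\Proj\bigoplus_s\overline{Q^s}\to B$. Finally, set
\[
\cG^t=\cF^t/\cF^{t+\eps},\qquad\cG=\bigoplus_{0\le t<1}\cG^t.
\]
These are coherent sheaves on $\PP$, and $\cG^{t+1}=\cG^t(1)$.
\end{notation}

\begin{lemma}
\label{lem:sheaf}
There is an injection $\cG\hookrightarrow\cO_\PP^{\,e}$.
\end{lemma}

\begin{proof}
Since $R$ is equidimensional and universally catenary, the dimension formula shows that each prime divisor of $\overline B$ over $\mm$ has dimension $d-1$. So every Rees valuation is centered at the generic point $\eta$ of $\PP$. Whether a section of $\cF^t$ lies in $\cF^{t+\eps}$ can thus be tested at $\eta$, which means that $\cG$ is torsion-free.

The ring $\cO_{B,\eta}$ has dimension one, and $\cF^0_\eta/\cO_{B,\eta}$ has finite length. Taking lengths over $\cO_{B,\eta}$, the rank of $\cG$ is
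\[
\ell(\cF^0_\eta/\xi\cF^0_\eta)=\ell(\cO_{B,\eta}/\xi\cO_{B,\eta})=e,
\]
where the last equality is the associativity formula for $\gr_QR$.

Hence $G=\bigoplus_{t\ge0}\Gamma(\PP,\cG^t)$ is a finite torsion-free $P$-algebra of rank $e$. It is reduced, because $v(f^a)=a\,v(f)$ for every $v$. Apply Lemma~\ref{lem:embed} and pass to the associated sheaves.
\end{proof}

We now replace $x_1,\dots,x_d$ by general generators of $Q$, which does not change the Koszul homology. Let $\PP_i\subseteq\PP$ be the linear space defined by $x_1,\dots,x_i$, with coordinate ring $P_i$. We take $x_{i+1}$ to be nonzero on $\PP_i$ and a nonzerodivisor on $(\cO_\PP^{\,e}/\cG)|_{\PP_i}$. By induction, the map $\cG|_{\PP_i}\to\cO_{\PP_i}^{\,e}$ is injective for all $i$, so the sequence is $\cG^t$-regular for all $t$.

The sheaf $\cF^t/Q\cF^t$ is an iterated extension of sheaves $\cG^s$, so the sequence is regular on it as well. By Lemma~\ref{lem:regular}, $\cF^t_i$ has no associated point in the closed fiber, and there are exact sequences
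\begin{gather}
0\longrightarrow\cF_i^{t-1}\xrightarrow{\ x_{i+1}\ }\cF_i^t\longrightarrow\cF_{i+1}^t\longrightarrow0,\label{eq:ses1}\\
0\longrightarrow\cF_i^{t+\eps}\longrightarrow\cF_i^t\longrightarrow\cG^t|_{\PP_i}\longrightarrow0.\label{eq:ses2}
\end{gather}
The first map in (\ref{eq:ses2}) is injective because it is an isomorphism over $U$.

\begin{notation}
Inside $\Gamma(U,\widetilde{R_i})$, put $F^tT_i=T_i\cap\Gamma(B,\cF^t_i)$ for $t\ge0$, so that $F^0T_i=T_i$. For $i<d$ and integers $a\ge0$, Lemma~\ref{lem:sheaf} and (\ref{eq:ses2}) give inclusions
\[
(G_i)_a:=\bigoplus_{\lfloor t\rfloor=a}F^tT_i/F^{t+\eps}T_i\ \subseteq\ \Gamma\bigl(\PP_i,\cG(a)|_{\PP_i}\bigr)\ \subseteq\ (P_i)_a^e.
\]
Thus $G_i$ is a graded submodule of $P_i^e$, with Hilbert function
\[
g_i(a)=\ell(F^aT_i/F^{a+1}T_i).
\]
Since $T_d=0$, we put $g_d=0$. The module $G_i$ depends only on $x_1,\dots,x_i$. For $i\le d-2$, we may and do require that $x_{i+1}$ satisfy Lemma~\ref{lem:density}(2) for $G_i$ in degrees at most $d$.

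By (\ref{eq:ses1}), $x_{i+1}$ is a nonzerodivisor on $T_i$. Let $N_i$ be the kernel of the surjection $T_i/x_{i+1}T_i\to T_{i+1}$. It has finite length, which we denote by $\nu_i$.
\end{notation}

\begin{lemma}
\label{lem:nu}
For $0\le i<d$, we have $\displaystyle\nu_i\le g_i(i+1)-\sum_{a=0}^{i+1}g_{i+1}(a)$.
\end{lemma}

\begin{proof}
Suppose that $f\in F^{i+2}T_i$ maps to zero in $T_{i+1}$. Its image in $\Gamma(B,\cF_{i+1}^{i+2})$ vanishes over $U$ and is therefore zero. By (\ref{eq:ses1}), $f=x_{i+1}f'$ with $f'\in\Gamma(B,\cF_i^{i+1})$. Theorem~\ref{thm:key}(2), applied to $Y=\Proj\bigoplus_s\overline{Q^s}$, shows that $f'\in T_i$.

Consequently, $N_i$ meets the image of $F^{i+2}T_i$ in $T_i/x_{i+1}T_i$ only in zero. As $F^{i+2}T_i$ maps into $F^{i+2}T_{i+1}$,
\[
\nu_i+\ell(T_{i+1}/F^{i+2}T_{i+1})\le\ell\bigl(T_i/(x_{i+1}T_i+F^{i+2}T_i)\bigr).
\]
The module on the right is the cokernel of $x_{i+1}\colon T_i/F^{i+1}T_i\to T_i/F^{i+2}T_i$. This map is injective, since $x_{i+1}$ is a nonzerodivisor on $G_i\subseteq P_i^e$. So the cokernel has length $g_i(i+1)$.
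\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colength}]
Since $x_{i+1}$ is a nonzerodivisor on $T_i$,
\begin{align*}
\ell H_j(x_{i+1},\dots,x_d;T_i)&=\ell H_j(x_{i+2},\dots,x_d;T_i/x_{i+1}T_i)\\
&\le\ell H_j(x_{i+2},\dots,x_d;T_{i+1})+\binom{d-i-1}j\nu_i.
\end{align*}
As $T_0=R$ and $T_d=0$, we obtain
\begin{equation}
\label{eq:koszul}
\ell H_j(x;R)\le\sum_{i=0}^{d-1}\binom{d-i-1}j\nu_i\qquad(j\ge0).
\end{equation}

We apply Lemma~\ref{lem:count} with $n=d$, $\tau=0$, and $c=e-1$. Put
\[
\rho_i(a)=e-\frac{g_i(a)}{p_i(a)}\qquad(0\le i<d,\ 0\le a\le d).
\]
For $i\le d-2$, restriction from $P_i^e$ to $P_{i+1}^e$ carries $G_i$ into $G_{i+1}$. Hence $\rho_i(a)$ is nonincreasing in both $i$ and $a$, by Lemma~\ref{lem:density}. It is nonnegative because $G_i\subseteq P_i^e$. It is at most $e-1$ because $1\notin F^\eps R$, so that $g_0(0)\ge1$.

Set $\alpha_i=\nu_i$ for $i\le d-2$ and $\alpha_{d-1}=\nu_{d-1}-1$. For $i\le d-2$, Lemma~\ref{lem:nu} and (\ref{eq:psum}) give (\ref{eq:hyp}). For $i=d-1$, Lemma~\ref{lem:nu} gives
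\[
\alpha_{d-1}\le g_{d-1}(d)-1=c-\rho_{d-1}(d),
\]
which is again (\ref{eq:hyp}). Combining (\ref{eq:koszul}) with Lemma~\ref{lem:count}, we conclude that
\[
\ell H_j(x;R)\le\delta_{j0}+\sum_{i=0}^{d-1}\binom{d-i-1}j\alpha_i\le\delta_{j0}+(e-1)\,b_{j+1}(d).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} A. Aramova, J. Herzog, and T. Hibi, \emph{Shifting operations and graded Betti numbers}, J. Algebraic Combin. \textbf{12} (2000), 207--222.

\bibitem{BM} C. Berkesch and L. F. Matusevich, \emph{$A$-graded methods for monomial ideals}, arXiv:0807.4306.

\bibitem{perfectoid} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, and J. Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CHH} A. Conca, J. Herzog, and T. Hibi, \emph{Rigid resolutions and big Betti numbers}, Comment. Math. Helv. \textbf{79} (2004), 826--839.

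\bibitem{DN} A. De Stefani and L. N\'u\~nez-Betancourt, \emph{$F$-thresholds of graded rings}, Nagoya Math. J. \textbf{229} (2018), 141--168.

\bibitem{Doherty} D. C. Doherty, \emph{Singularities of generic projection hypersurfaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2407--2415.

\bibitem{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{Forster} O. Forster, \emph{\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. \textbf{84} (1964), 80--87.

\bibitem{Greco} O. Greco, \emph{Green's hyperplane restriction theorem: an extension to modules}, arXiv:1403.4862.

\bibitem{Green} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem{Helmke} S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

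\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial ideals}, Graduate Texts in Math. \textbf{260}, Springer, 2011.

\bibitem{HW} C. Huneke and K.-i. Watanabe, \emph{Upper bound of multiplicity of $F$-pure rings}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5021--5026.

\bibitem{Kalai} G. Kalai, \emph{Algebraic shifting}, Adv. Stud. Pure Math. \textbf{33} (2002), 121--163.

\bibitem{KMQSY} P. Klein, L. Ma, P. H. Quy, I. Smirnov, and Y. Yao, \emph{Lech's inequality, the St\"uckrad--Vogel conjecture, and uniform behavior of Koszul homology}, Adv. Math. \textbf{347} (2019), 442--472.

\bibitem{KK} J. Koll\'ar and S. J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

\bibitem{LL} R. Lazarsfeld and K. Lee, \emph{Local syzygies of multiplier ideals}, Invent. Math. \textbf{167} (2007), 409--418.

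\bibitem{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{MMRS} L. Ma, P. M. McDonald, R. R.G., and K. Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, Forum Math. Pi \textbf{14} (2026), e19; arXiv:2510.11540.

\bibitem{Park} S. G. Park, \emph{Upper bound on the multiplicity of rational and Du Bois singularities}, arXiv:2509.21807.

\bibitem{Shibata} K. Shibata, \emph{Upper bound of the multiplicity of a Du Bois singularity}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1053--1059.

\bibitem{Sperner} E. Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\end{thebibliography}

\end{document}
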